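# On the Complexity of Separating Comb and Clique Tree Inequalities in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer two open questions about cutting planes for the symmetric traveling salesman problem. First, we prove that comb separation is NP-complete for points of the subtour polytope whose support graph is planar. Hardness was previously known only for nonplanar support graphs, and in the planar case a superclass of the comb inequalities can be separated in polynomial time. Second, we prove that clique tree separation is NP-complete, which was open even without planarity. Both results hold for planar support graphs of maximum degree five and for points with a common denominator linear in the number of vertices.

## 1 Introduction

The *symmetric traveling salesman problem* asks for a cheapest tour, that is, a cheapest Hamiltonian cycle, in the complete graph $(V,E)$ on $n$ vertices. Its standard relaxation is the *subtour polytope*

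$$\mathrm{SEP}(n)=\{x\in\mathbb R^E_+ : x(\delta(v))=2\ \ \forall v\in V,\quad x(\delta(U))\ge 2\ \ \forall\, \emptyset\ne U\subsetneq V\}.$$

The *support graph* of a point $x$ consists of the edges $e$ with $x_e>0$.

The best-known cutting planes for this relaxation come from combs [4, 11]; see [1] for their role in computation. A *comb* consists of a *handle* $H\subseteq V$ and an odd number $s\ge3$ of pairwise disjoint *teeth* $T_1,\dots,T_s$, each meeting both $H$ and $V\setminus H$. The associated *comb inequality* is

$$x(\delta(H))+\sum_{j=1}^s x(\delta(T_j))\ge 3s+1. \tag{1}$$

More generally, take $r\ge1$ pairwise disjoint handles and $s$ pairwise disjoint teeth. Suppose that every handle meets an odd number, at least three, of teeth, and that every tooth meets a handle and has a vertex in no handle. A nonempty intersection of a handle and a tooth is a *cell*. If there are $c$ cells, then all tours satisfy

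$$\sum_H x(\delta(H))+\sum_T x(\delta(T))\ge c+r+2s. \tag{2}$$

These are the bipartition inequalities of Boyd and Cunningham [2] without degenerate teeth. When the intersection graph of the handles and teeth is a tree, (2) is a *clique tree inequality* of Grötschel and Pulleyblank [12]. Combs are the case $r=1$.

Several special cases of the separation problem are polynomially solvable. Padberg and Rao [14] separate combs whose teeth have two vertices, and Carr [3] separates clique trees with a fixed number of handles and teeth. The planar case has received particular attention. For a point of $\mathrm{SEP}(n)$ with planar support graph, Fleischer and Tardos [8] either find a violated comb or certify that no comb is violated by the largest possible amount. Under the same assumption, Letchford [13] separates the domino-parity inequalities, which contain the combs. Cook, Espinoza and Goycoolea [5] extend this to a superclass of the clique trees with a fixed number of handles. None of these algorithms decides whether a violated comb exists.

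Finet and Drouin-Touchette [7] recently proved that comb separation is NP-complete. Their points are half-integral and have nonplanar support graphs. As they observe, half-integral points with planar support graphs can be handled in polynomial time by [8]. They also state that they make no claim for clique trees. To our knowledge, planar comb separation and general clique tree separation have both remained open.

We show that both problems are NP-complete, even for planar support graphs; see Theorems 2 and 3. Thus, unless P = NP, Letchford's algorithm cannot be refined into an exact comb separation algorithm. Our points are not claimed to be extreme points of $\mathrm{SEP}(n)$, and the violations that occur are of order $1/n$.

The reduction resembles the padding argument of Del Pia, Linderoth and Zhu [6]. They add to a knapsack constraint one or two items that every cover must contain, so that a violated inequality from a rich family collapses to a simple one. We add four vertices that must lie in a tooth of every violated inequality. This tooth uses up all available slack and makes the rest of the inequality rigid. As in [7], truth values are carried by vertex sets that a violated handle cannot split. The slack formula for combs in Section 3 goes back to [13].

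The two problems are stated formally as follows.

**Problem COMB-SP**
**Input:** A rational point $x^*\in\mathrm{SEP}(n)$.
**Question:** Does $x^*$ violate a comb inequality?

**Problem CT-SP**
**Input:** A rational point $x^*\in\mathrm{SEP}(n)$.
**Question:** Does $x^*$ violate a clique tree inequality?

Both are in NP, since the handles and teeth form a certificate. We reduce from the following problem.

**Problem SIDED-3SAT**
**Input:** A CNF formula $\Phi$ with at most three literals per clause, and a plane drawing of its incidence graph together with a cycle $\kappa$ that visits first all clauses and then all variables. The edges of positive occurrences lie inside $\kappa$, and those of negative occurrences lie outside.
**Question:** Is $\Phi$ satisfiable?

**Theorem 1** (Pilz [15]). *SIDED-3SAT is NP-complete.*

**Notation.** We identify a 2-factor $y$ with its incidence vector, and write $y[U]$ for its subgraph induced by $U$. For disjoint sets $U,U'$, we write $x(U:U')$ for the weight of the edges between them. An edge is *cut* by $U$ if it lies in $\delta(U)$, and is *inside* $U$ if both ends are in $U$. A set $U$ is *tight* in a tour $\tau$ if $\tau(\delta(U))=2$, that is, if $U$ is the vertex set of a proper subpath. The *slack* of an inequality is its left-hand side minus its right-hand side.

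## 2 The Padded Point

In this section, we turn an instance $\Phi$ of SIDED-3SAT into a point $x^*$. We build a plane graph $Q$, expand it into a plane graph $G$, and average a list of 2-factors of $G$. We assume that every variable occurs in $\Phi$.

**The columns.** Thicken the part of $\kappa$ through the clauses into a horizontal rectangle. The edges of positive occurrences arrive on its top side, and the others on its bottom side. List the occurrences clause by clause, so that the positive ones appear in the left-to-right order of their edges, and so do the negative ones. Replace a clause with listed literals $\ell_1,\dots,\ell_k$, where $k\ge2$, by

$$(\ell_1\vee y_1),\quad(\neg y_1\vee\ell_2\vee y_2),\quad\dots,\quad(\neg y_{k-1}\vee\ell_k),$$

with new *auxiliary* variables $y_i$. The resulting formula $\Phi'$ is satisfiable if and only if $\Phi$ is. Each clause of $\Phi'$ has exactly one *original* literal. Give each clause its own column of the rectangle, in the listed order. Each auxiliary variable then occurs in two adjacent columns.

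**The graph $Q$.** All nodes of $Q$, except four pad vertices, are called *hubs*. The *main hubs* are the following.

- There is one hub for each variable. An original variable keeps its place in the drawing, and an auxiliary variable is placed between its two columns.
- The positive edges divide the top side into segments. These are the hubs $L_0,L_1,\dots$, from left to right. The bottom side gives $R_0,R_1,\dots$ in the same way.
- Each column holds a vertical stack of *gates*, one for each literal, with an *intermediate* hub between consecutive gates. The gate of the original literal is uppermost if that literal is positive, and lowermost otherwise.

The stack runs from a top hub to a bottom hub. Where two such hubs meet at the column, we use the left one.

A *thread* is a path of three edges whose two inner nodes are new hubs. Consider the gate of a literal whose variable has hub $X$. Let $N$ be the main hub directly above the gate if the literal is positive, and directly below it otherwise. Let $W$ be the main hub on the opposite side. For an original literal, let $N'$ be the top or bottom hub that follows $N$.

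The gate has new hubs $a,a',b$, two threads between $a$ and $a'$, the edge $ab$, and the *ties*

$$aN,\qquad bW,\qquad a'X,\qquad aN'\ \ \text{(for an original literal only)}.$$

Let $A$ be the set of six hubs on the cycle formed by the two threads.

```
      N        X        N'
       \       |       /
        \      a'     /
         \    : :    /
          '--- a ---'
               |
               b
               |
               W
```

*Fig. 1. The gate of a positive original literal. Dotted lines are threads.*

The gates can be drawn in discs with disjoint interiors, each meeting $W,N,X,N'$ in this cyclic order. For an auxiliary literal, $N'$ is absent and $X$ lies to the left or right. Along each of the boundary arcs $WN$, $NX$ and $XN'$ we add three or four parallel threads; the number is fixed below. These arcs form a connected graph $\Gamma$ on the main hubs. Indeed, they connect each column from top to bottom, each variable to a column, and each top or bottom hub to the next.

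To the left of the first column we place the *pad*. It has vertices $u_1,u_2,u_3,u_4$ and edges

$$L_0u_1,\quad L_0u_2,\quad u_1u_2,\quad u_1u_3,\quad u_2u_3,\quad u_2u_4,\quad u_3u_4,\quad u_4R_0.$$

This is a strip of three triangles followed by an edge, so $Q$ is planar. Put $S=\{u_1,u_2,u_3\}$.

Call a 2-coloring of the nodes of $Q$ *consistent* if it has the following properties.

- (C1) $L_0$ and $R_0$ have different colors.
- (C2) The ends of every tie have the same color.
- (C3) In every gate where $a$ and $b$ have different colors, $a$ and $a'$ have the same color.

**Lemma 1.** *If $Q$ has a consistent coloring, then $\Phi$ is satisfiable.*

*Proof.* Call the color of $L_0$ true. The ties $aN$ and $aN'$ make all top hubs true and all bottom hubs false. So each column has a gate with a true hub directly above it and a false hub directly below it. In this gate $a$ and $b$ differ, and hence $X,a',a,N$ all have the same color. This color is true if the literal is positive, and false otherwise. The colors of the variable hubs therefore satisfy $\Phi'$. ∎

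**Patterns.** A *pattern* assigns multiplicities in $\{0,1,2\}$ to the edges of $Q$. Thread edges always have multiplicity 1. Each gate is in one of three states.

- *Normal:* $aN$, $ab$ and $bW$ have multiplicity 1, and the other ties have 0.
- *Shifted:* $aN'$, $ab$ and $bW$ have multiplicity 1, and the other ties have 0.
- *Open:* $ab$ has multiplicity 0 and $bW$ has 2. One of $aN,aN',a'X$ has multiplicity 2, and the others have 0.

We use the following patterns.

- In the *base pattern* $m_0$, all gates are normal, and the pad carries the cycle $L_0u_2u_4u_3u_1L_0$.
- In the *broken pattern*, all gates are normal, and the pad carries the triangle on $S$ and the edge $u_4R_0$ twice.
- In a *level pattern* of column $j$, the pad carries the path $L_0u_1u_2u_3u_4R_0$. The gates of column $j$ are open, the gates of original literals in earlier columns are shifted, and all others are normal. We take three level patterns per column, so that every tie has multiplicity 2 in at least one of them.

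We now fix the numbers of threads. Start with four on every arc of $\Gamma$. Only main hubs can have odd degree in $m_0$, and the number of those that do is even. Since $\Gamma$ is connected, it has a set of arcs whose odd-degree nodes are exactly these hubs. Delete one thread from each arc of that set.

**Lemma 2.**

(i) *In every pattern, hubs have positive even degree and pad vertices have degree 2. The edges of positive multiplicity form a connected spanning graph, except that $S$ is a separate component in the broken pattern.*

(ii) *A set $U$ of nodes with $m_0(\delta(U))=2$ contains all main hubs or none. If it contains none, and contains the hub $a$ of a gate, then it contains the set $A$ of that gate.*

*Proof.* (i) The degrees in $m_0$ are even by construction, and the broken pattern has the same parities. Compare a level pattern of column $j$ with $m_0$. The pad changes the parities of $L_0$ and $R_0$. The shifted gates move these changes along the top and bottom sides to the two ends of column $j$. Each open gate changes the parities of its hubs $N$ and $W$, so all changes cancel. The threads along $\Gamma$ connect the main hubs, and in each state all hubs of a gate are connected to a main hub.

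(ii) A set that separates two main hubs cuts an arc of $\Gamma$, and hence at least three threads. Now suppose that $U$ contains $a$ and no main hub. Then it cuts $aN$ and one of $ab,bW$. So it cuts no thread edge. ∎

**The graph $G$.** Replace every edge of $Q$ that has a hub as an end by two parallel *copies*. Then replace each hub, now of degree $d$ say, by vertices $v_0,\dots,v_{20d-1}$ and all edges $v_iv_{i+1}$ and $v_iv_{i+2}$, with indices modulo $20d$. This graph is an antiprism, and its even-indexed vertices bound a face. Attach the $d$ incident copies, in their cyclic order, to the *ports* $v_0,v_{20},v_{40},\dots$.

The resulting graph $G$ is simple and planar, and has maximum degree five. Let $V$ be its vertex set. We identify each hub with its set of vertices. A set *splits* a hub if it contains some but not all of it.

Given a pattern $m$, choose $m(e)$ copies of each edge $e$. The used ports divide each hub into an even number of arcs. Label these arcs alternately *straight* and *folded*, in either of the two ways.

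**Lemma 3.** *For any such choices, one can find in polynomial time a 2-factor of $G$, called a* lift *of $m$, with the following properties. Outside the hubs it uses exactly the chosen copies, and it has one cycle for each component of $m$. On a straight arc from $v_p$ to $v_q$ it contains $v_iv_{i+1}$ for $p<i<q-1$. On a folded arc from $v_q$ to $v_t$ it contains $v_iv_{i+2}$ for $q\le i\le t-3$.*

*Proof.* For a straight arc from $v_p$ to $v_q$, followed by a folded arc from $v_q$ to $v_t$, take the path

$$v_p,v_{p+1},\dots,v_{q-1},\ \ v_{q+1},v_{q+3},\dots,v_{t-1},\ \ v_{t-2},v_{t-4},\dots,v_q.$$

It joins two used ports and covers $v_p,\dots,v_{t-1}$. These paths and the chosen copies form a 2-factor.

Now patch cycles in the usual way. For each such $t$ in turn, check whether $v_{t-2}v_{t-1}$ and $v_tv_{t+1}$ lie on different cycles. If so, replace them by $v_{t-2}v_t$ and $v_{t-1}v_{t+1}$, which merges the two cycles. Different values of $t$ involve different edges. At the end each hub lies on a single cycle, and hence so does each component of $m$. ∎

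For each hub vertex $v_i$ we define three *base tours*. At most one port of its hub has index within 9 of $i$. Since $m_0\le1$, we can choose copies that avoid this port. Lemma 3 then gives the first two tours below.

- $\sigma_i$ is a lift of $m_0$ that contains the path $v_{i-9},v_{i-8},\dots,v_{i+9}$.
- $\varphi_i$ is a lift of $m_0$ that contains $v_kv_{k+2}$ for $i-9\le k\le i+7$.
- $\sigma_i'$ is obtained from $\sigma_i$ by exchanging $v_i$ and $v_{i+1}$. It contains the path $v_{i-2},v_{i-1},v_{i+1},v_i,v_{i+2},v_{i+3}$.

If an edge $e$ with $m_0(e)=1$ has a hub as an end, then each of its copies is used by some base tour and avoided by another.

Take also one lift of each level pattern, called a *level tour*, and one lift $z$ of the broken pattern. The 2-factor $z$ has two cycles, on $S$ and on $V\setminus S$. Let $x^*$ be the average of all base tours, all level tours and $z$. This list has $O(n)$ members and is computable in polynomial time.

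**Lemma 4.** *The point $x^*$ lies in $\mathrm{SEP}(n)$. Suppose that an inequality has even slack at every member of the list, and that this slack is at least $0$ at the tours and at least $-2$ at $z$. Then $x^*$ violates the inequality if and only if the slack is $0$ at all base and level tours and $-2$ at $z$.*

*Proof.* Every member of the list has at least two edges in every cut other than $\delta(S)$. In $\delta(S)$, base tours have four edges, level tours have two, and $z$ has none. So $x^*(\delta(S))\ge2$. The second statement follows by averaging. ∎

**Lemma 5.** *A set $U$ with $2\le|U|\le n-2$ that is tight in all base tours splits no hub.*

*Proof.* Otherwise $U$ cuts some edge $v_iv_{i+1}$. If it also cut $v_{i-1}v_i$ or $v_{i+1}v_{i+2}$, then tightness in $\sigma_i$ would make $U$ or its complement a single vertex. So $U$ cuts the three edges $v_{i-1}v_{i+1}$, $v_{i+1}v_i$ and $v_iv_{i+2}$ of $\sigma'_i$, a contradiction. ∎

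## 3 Comb Inequalities

In this section, we prove that $x^*$ violates a comb inequality exactly when $\Phi$ is satisfiable.

The *halves* of a tooth $T$ are $T\cap H$ and $T\setminus H$. Let $F$ be the set of edges that are cut by $H$ and are not inside a tooth. Define

$$
\begin{aligned}
w_T(y)&=y(\delta(T))+y(T\cap H:T\setminus H)-3\\
&=\tfrac12\sum_{U\in\{T,\ T\cap H,\ T\setminus H\}}\bigl(y(\delta(U))-2\bigr).
\end{aligned}
$$

The slack of (1) at $y$ equals

$$y(F)+\sum_T w_T(y)-1. \tag{3}$$

It is even when $y$ is a 2-factor, because all cuts of a 2-factor are even.

**Theorem 2.** *COMB-SP is NP-complete, even if the support graph of $x^*$ is planar with maximum degree at most five and the entries of $x^*$ have a common denominator $O(n)$.*

*Proof.* We use the point $x^*$ of Section 2.

First, assume that $\Phi$ is satisfiable. Fix an assignment that satisfies $\Phi'$, and select in each column one gate whose literal is true. Let $H$ contain $S$, the top hubs, the intermediate hubs above the selected gates, and the hubs of true variables. In each gate, put $a$, $b$ and $a'$ on the same side of $H$ as $N$, $W$ and $X$, respectively. Put each inner hub of a thread on the same side as the end adjacent to it.

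No tie is cut, and $ab$ is cut exactly in the selected gates. In a selected gate, $X$ and $N$ are on the same side, so all of $A$ is on one side. We take the following pairwise disjoint teeth:

- the set $\{u_1,u_2,u_3,u_4\}$;
- the set $A\cup b$ of each selected gate;
- the union of the two inner hubs of each cut thread.

Then $F$ contains no edge of $G$. The values of $w_T$ are as follows.

| Tooth | Base tour | Level tour of column $j$ | $z$ |
|---|---|---|---|
| pad | $1$ | $0$ | $-1$ |
| selected gate of column $j$ | $0$ | $1$ | $0$ |
| any other tooth | $0$ | $0$ | $0$ |

So (3) is $0$ at all base and level tours, and $-2$ at $z$. Since the left-hand side of (1) is even at a tour, $s$ is odd. Since $s\ge2$, we have $s\ge3$. Thus we have a comb, and $x^*$ violates its inequality.

Next, assume that $x^*$ violates a comb inequality. No tooth contains $V\setminus S$, because the other teeth need at least four vertices. The teeth and their halves are distinct sets, so at most one of them equals $S$. By (3), the slack at $z$ is therefore at least $-2$, and the slack at any tour is at least $0$.

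By Lemma 4, the slack is $0$ at all base and level tours and $-2$ at $z$. Hence $z(F)=0$, and $S$ is a tooth or a half of a tooth. Call this tooth $T_1$.

In a base tour $\tau$ we have $\tau(\delta(S))=4$, so $S$ alone contributes $1$ to (3). It follows that $\tau(F)=0$, and that all teeth and halves other than $S$ are tight in $\tau$.

**Claim 1.** *$T_1=\{u_1,u_2,u_3,u_4\}$, with halves $S$ and $\{u_4\}$.*

*Proof of claim.* Every base tour contains the path $u_2u_4u_3u_1$. If $T_1=S$, its halves are subpaths, so they are $\{u_2\}$ and $\{u_1,u_3\}$. Then one of $u_2u_4$ and $u_3u_4$ lies in $F$, which is impossible.

So $S$ is a half, and $T_1$ is a subpath containing $u_2$ and $u_3$. It must contain $u_4$, since otherwise it would contain all other vertices. The half $T_1\setminus S$ is a subpath that contains $u_4$ but neither of its neighbors. ⋄

**Claim 2.** *The halves of every other tooth are unions of hubs, and $H$ splits no hub.*

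*Proof of claim.* A tooth $T\neq T_1$ is a union of hubs by Lemma 5. If one half split a hub, so would the other, and both would be single vertices by Lemma 5. But a hub has more than two vertices. Finally, an edge $v_iv_{i+1}$ cut by $H$ lies in $\sigma_i$ and hence not in $F$. It would therefore be inside a tooth, whose halves would split a hub. ⋄

Color the nodes of $Q$ by membership in $H$. The edges from $u_1$ to $L_0$ and from $u_4$ to $R_0$ are not inside a tooth. Since $F$ avoids the base tours and $z$, they are not cut. This gives (C1).

A half of a tooth $T\ne T_1$ is tight and has one color. By (C1) and Lemma 2(ii), it contains no main hub. So if a tie were cut, both of its copies would lie in $F$. Some level tour uses both copies, and (3) would be positive there. This gives (C2).

Finally, suppose that the edge $ab$ of a gate is cut. Since $m_0(ab)=1$, it is inside a tooth. By Lemma 2(ii), the half containing $a$ contains $A$. This gives (C3), and $\Phi$ is satisfiable by Lemma 1. ∎

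The hardness comes from the disjointness of the teeth. If we select gates with false literals in the first part of the proof, the table is unchanged for the pairs $(A,b)$, but some thread teeth lie inside $A$. The result is a violated domino-parity inequality that is not a comb inequality.

Theorem 2 also has a consequence for optimization.

**Corollary 1.** *Given a planar graph, it is NP-hard under Turing reductions to optimize a linear function over the points of $\mathrm{SEP}(n)$ that are supported on this graph and satisfy all comb inequalities.*

*Proof.* Each inequality describing this polytope has polynomial encoding length. For such polytopes, an optimization oracle yields a membership test in oracle-polynomial time [10, Theorem 6.4.9]. Apply this test to $G$ and $x^*$. ∎

## 4 Clique Tree Inequalities

In this section, we show that additional handles do not help to cut off $x^*$. We begin with a formula for the slack of (2).

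The *core* $B_T$ of a tooth $T$ is the set of its vertices that lie in no handle. Let $y$ be a 2-factor and let $P\subset T$ be a cell. An edge of $y$ in $\delta(P)$ is *inner* if it is inside $T$, and *outer* otherwise. The numbers of inner and outer edges have the same parity, and we call $P$ *odd* or *even* in $y$ accordingly. Let $F_H$ be the set of edges that are cut by the handle $H$ and are not inside a tooth. Define

$$d_H(y)=y(F_H)+\#\{\text{even cells of }H\},$$

$$\gamma_T(y)=y(B_T:V\setminus T)+\sum_{\text{cells }P\subset T}\bigl(y(\delta(P))-2+\mathbb 1[P\text{ is odd}]\bigr).$$

The edges of $y$ in $\delta(H)$ are those in $F_H$ and the inner edges of the cells of $H$. The edges of $y$ in $\delta(T)$ are those leaving from $B_T$ and the outer edges of the cells of $T$. Hence the slack of (2) at $y$ is

$$\sum_H\bigl(d_H(y)-1\bigr)+\sum_T\bigl(\gamma_T(y)-2\bigr). \tag{4}$$

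Since all cuts of $y$ are even and $H$ has an odd number of cells, $d_H(y)$ is odd and $\gamma_T(y)$ is even. In particular, $d_H(y)\ge1$.

**Lemma 6.** *If $T$ contains no cycle of $y$, then $\gamma_T(y)\ge2$. If equality holds, then one component of $y[T]$, the* main path*, contains $B_T$, and every other component is a cell. Moreover, in that case one of the following holds.*

(i) *Every cell $P$ of $T$ has $y(\delta(P))=2$.*

(ii) *All cells of $T$ are even, and exactly one has $y(\delta(P))\neq2$. That cell has $y(\delta(P))=4$ and consists of two segments, one at each end of the main path.*

*Proof.* Every component of $y[T]$ is a path with two *exits*, that is, edges of $y$ leaving $T$. Call a component *proper* if it is not a cell. A component that meets $B_T$ is proper.

All terms of $\gamma_T(y)$ are nonnegative. A cell with $y(\delta(P))=2$ has two outer edges exactly when it is a component. So its term counts the exits of proper components that leave from it. If all cells are of this kind, then $\gamma_T(y)$ is twice the number of proper components, and the lemma follows.

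Otherwise some cell $P$ has $y(\delta(P))\ge4$, and $\gamma_T(y)\ge2$. Equality requires that $y(\delta(P))=4$, that $P$ be even, and that all other terms vanish. Then $P$ consists of two subpaths, and every proper component has both ends in $P$. A component that meets $B_T$ therefore has these two subpaths as its end segments, and it is the only proper component. ∎

**Lemma 7.** *If $S\subseteq T$, then $\gamma_T(z)\ge0$. If equality holds, then one of the following holds.*

(a) *$S$ is a cell.*

(b) *$B_T\subseteq S$, and every cell of $T$ is contained in $S$ or is a component of $z[T]$.*

*Proof.* As for combs, no tooth contains $V\setminus S$. If $S$ is a cell, its term is $-2$, and the other terms sum to at least $2$ by the proof of Lemma 6 applied to $T\setminus S$.

Otherwise all terms are nonnegative. Suppose that they all vanish. Then every cell is even and has $z(\delta(P))=2$, and no edge of $z$ leaves $T$ from $B_T$. An end of a path component of $z[T]$ thus lies in a cell with no inner edge, and this cell contains the whole component. So $B_T\subseteq S$. Consequently no cell contains $S$, and every cell is a single subpath of $z$. This gives (b). ∎

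**Theorem 3.** *Let $\mathcal F$ be any family of inequalities of the form (2) that contains all comb inequalities. It is NP-hard to decide whether a point of $\mathrm{SEP}(n)$ violates a member of $\mathcal F$, even under the restrictions of Theorem 2. In particular, CT-SP is NP-complete under these restrictions.*

*Proof.* If $\Phi$ is satisfiable, then $x^*$ violates a comb inequality by the proof of Theorem 2. Conversely, assume that $x^*$ violates an inequality (2). We construct a consistent coloring.

At most one tooth contains $S$. By (4) and Lemmas 6 and 7, the slack is at least $0$ at tours and at least $-2$ at $z$. Lemma 4 now gives three facts:

- $d_H=1$ for every handle, at every member of the list;
- $\gamma_T=2$ for every tooth, at every base and level tour;
- $\gamma_{T_1}(z)=0$ for some tooth $T_1\supseteq S$.

**Claim 3.** *We have $u_4\in T_1$. There is a handle $H$ whose cell $H\cap T_1$ is $S$ or $\{u_4\}$, and this cell is even in $z$ and in all base tours. Exactly one of two suitable vertices, one in $L_0$ and one in $R_0$, belongs to $H$.*

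*Proof of claim.* Recall that every base tour contains the path $u_2u_4u_3u_1$. A subpath that contains $u_2$ and $u_3$ but not $u_4$ contains all other vertices, so it cannot lie in a tooth.

Suppose that Lemma 7(a) holds, and let $H$ be the handle of the cell $S$. This cell is even in $z$. In a base tour, Lemma 6(ii) applies. So $S$ is even, and the main path is $u_2u_4u_3u_1$.

Now suppose that Lemma 7(b) holds, and fix a base tour $\tau$. If $u_4\notin T_1$, then $u_2$ and $u_3$ lie in different components of $\tau[T_1]$. One of these components is a cell. It is even, and by (b) it equals $\{u_2\}$ or $\{u_1,u_3\}$. Its handle $H'$ contains exactly one of $u_2,u_3$. So one of $u_2u_4,u_3u_4$ lies in $F_{H'}$, and $d_{H'}(\tau)\ge2$, a contradiction.

Thus $u_4\in T_1$. By (b), $u_4$ lies in a cell $P$ that is a component of $z[T_1]$. Both neighbors of $u_4$ in $\tau$ lie in $T_1\setminus P$. So $\{u_4\}$ is a maximal subpath of $P$, and it is not an end segment of its component. By Lemma 6, $P=\{u_4\}$. This cell is even in $z$ and in all base tours. Let $H$ be its handle.

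In both cases $d_H=1$ implies that $F_H$ avoids $z$ and the base tours. Consider an edge from $u_1$ to $L_0$ in a base tour, and an edge from $u_4$ to $R_0$ in $z$. If $H$ cut one of them, that edge would be inside $T_1$ and have an end in $H\cap T_1$. In case (a), the first edge is not inside $T_1$, and the second has no end in $S$. In case (b), the first does not have $u_4$ as an end, and the second is not inside $T_1$. So neither edge is cut. Since $H$ contains exactly one of $u_1,u_4$, the claim follows. ⋄

Fix this handle $H$. Call a tooth $T\ne T_1$ that meets $H$ *ordinary*. An ordinary tooth contains no pad vertex. Since $d_H=1$, its cell $P=H\cap T$ is odd in every base tour. By Lemma 6, all cells of $T$ are then tight in every base tour. Moreover, $P$ has one inner edge and one outer edge, so it is an end segment of the main path. By Lemma 5, each cell of $T$ is a single vertex or a union of hubs.

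**Claim 4.** *For an ordinary tooth $T$, the cell $P=H\cap T$ is a union of hubs. The handle $H$ splits no hub.*

*Proof of claim.* Suppose that $P=\{v_i\}$. In every base tour, exactly one neighbor of $v_i$ lies in $T$. In $\sigma_i$, $\sigma'_i$ and $\sigma'_{i+1}$, the pairs of neighbors are $\{v_{i-1},v_{i+1}\}$, $\{v_{i+1},v_{i+2}\}$ and $\{v_{i-1},v_{i+2}\}$. No set contains exactly one vertex from each of these pairs.

If $H$ cut an edge $v_iv_{i+1}$, this edge would not lie in $F_H$. So it would be inside an ordinary tooth, whose cell would split a hub. ⋄

Color the nodes of $Q$ by membership in $H$. Claims 3 and 4 give (C1). The teeth may still split hubs, and the next two claims limit how.

**Claim 5.** *If an ordinary tooth $T$ does not contain the hub $K$, then no two vertices of $T\cap K$ are adjacent in $G$.*

*Proof of claim.* Call a vertex of $T\cap K$ *terminal* in a base tour if it has one tour neighbor in $T\cap K$ and the other in $K\setminus T$. Cells that meet $K$ are single vertices, so a terminal vertex is an end of the main path. One end of that path lies in $P$, which misses $K$. Hence no base tour has two terminal vertices.

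Suppose that $T$ contains two consecutive vertices of $K$. Shift the indices so that a maximal run of at least two such vertices ends at $v_0$. Thus $v_1\notin T$.

- If the run has two or three vertices, both of its ends are terminal in $\sigma_0$.
- If it is longer and $v_2\notin T$, then $v_{-1}$ and $v_0$ are terminal in $\varphi_0$.
- If it is longer and $v_2\in T$, then $v_{-1}$ and $v_0$ are terminal in $\sigma'_0$.

So $T$ has no two consecutive vertices of $K$. If $v_0,v_2\in T$, then $v_1,v_3\notin T$, and both $v_0$ and $v_2$ are terminal in $\sigma'_0$. ⋄

Call a vertex of an ordinary tooth $T$ *stray* if its hub is not contained in $T$. Every hub vertex has a tour neighbor in its own hub. So, by Claim 5, a stray vertex is an end of its component of $\tau[T]$ for every tour $\tau$ of $G$.

**Claim 6.** *For an ordinary tooth $T$ there is a union of hubs $D$, with $P\subset D\subseteq T$ and $B_T\subseteq D\setminus P$, such that $D\setminus P$ is tight in every base tour and the inner edge of $P$ ends in it. Moreover, $T$ contains no main hub.*

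*Proof of claim.* Fix a base tour. Its main path starts with $P$, so it has at most one stray vertex, at its other end. Let $D$ be the main path with that vertex removed.

Let $K\subseteq T$ be a hub. A component that meets $K$ has at least two vertices. If it is not the main path, it is a cell, hence a union of hubs, and so it contains $K$. Therefore $D$ is a union of hubs.

Consider the graph formed by the edges of $m_0$ between hubs contained in $T$. The set $D$ is connected in this graph, and no edge of this graph leaves $D$, since such an edge would extend the main path. So $D$ is the component containing $P$, and it does not depend on the base tour.

A stray vertex on the main path is a port, joined to $D$ by a copy that some other base tour avoids. Since $B_T$ lies on the main path in every base tour, it has no stray vertex. Thus $\emptyset\ne B_T\subseteq D\setminus P$, and $D\setminus P$ is the subpath that follows $P$.

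Finally, a hub contained in $T$ lies in $D\setminus P$ or in a cell that is a union of hubs. Each of these sets is tight and has one color. By (C1) and Lemma 2(ii), none of them contains a main hub. ⋄

Let $e$ be an edge of $Q$ between two hubs, with $m_0(e)=1$, that is cut by $H$. A copy of $e$ lies in a base tour, so it is the inner edge of the cell $P$ of an ordinary tooth. By Claim 6, $e$ joins $P$ to $D\setminus P$, and neither end is a main hub. Hence the ties $aN$ and $bW$ are not cut. If $e=ab$, then whichever of $P$ and $D\setminus P$ contains $a$ also contains $A$, by Lemma 2(ii). This gives (C3).

It remains to show that a tie $e\in\{aN',a'X\}$ is not cut. Suppose that it is. Take a level tour $\tau$ that uses both copies of $e$. These are the only edges of $\tau$ that leave $A$. Since $d_H(\tau)=1$, at least one copy is inside a tooth $T$, and $T$ is ordinary. As $T$ contains no main hub, $P=H\cap T$ contains the end of $e$ in $A$, and the other end of this copy is stray.

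**Case 1:** $a\subseteq P$. Then $A\subseteq P$ by Lemma 2(ii). The component of $\tau[T]$ containing $A$ consists of $A$ and one or two stray vertices. It is not a cell, and it misses $B_T$ by Claim 6. This contradicts Lemma 6.

**Case 2:** $a\not\subseteq P$. Then $e=a'X$. Since $P$ is connected in $m_0$, it is a path through $a'$ on the cycle $A$, and exactly two thread edges leave it. One of them has both copies inside $T$, since it ends in $D\setminus P$. The other has neither copy inside $T$, since each copy is the outer edge of $P$ in some base tour.

The tour $\tau$ uses one copy of each of these edges and both copies of $e$, so $\tau(\delta(P))=4$. By Lemma 6, $P$ is even in $\tau$. Hence exactly one copy of $e$ is inside $T$, and the other lies in $F_H$. This gives $d_H(\tau)\ge2$, a contradiction.

Thus (C2) holds, and $\Phi$ is satisfiable by Lemma 1. ∎

The proof of Corollary 1 now gives the corresponding statement for clique trees.

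**Corollary 2.** *Given a planar graph, it is NP-hard under Turing reductions to optimize a linear function over the points of $\mathrm{SEP}(n)$ that are supported on this graph and satisfy all clique tree inequalities.*
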